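\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\vv}{\langle v\rangle}
\allowdisplaybreaks

\title[Regularity of VPB system with unbounded data]{Global Regularity of the Non-Cutoff Vlasov-Poisson-Boltzmann System with Unbounded Data for All Soft Potentials}
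\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-species Vlasov-Poisson-Boltzmann (VPB) system without angular cutoff in $\R^3$, for all $-3<\gamma\le0$ and $0<s<1$. Deng proved a smoothing effect for perturbations of a Maxwellian that are small in a weighted $H^4$ space. We show that derivatives, pointwise bounds and smallness are all unnecessary. Every nonnegative datum whose perturbation lies in $L^p_{x,v}$, with all velocity moments in $L^2_{x,v}$ and finite field energy, launches a solution that is $C^\infty$ for $t>0$. Vacuum is allowed. Any $p>9/(3+\gamma)$ is admissible, and the whole scaling-subcritical range $p>3$ is admissible when $\gamma\ge-\min\{2/5,1-s\}$. If the relative entropy is small, the solution is global and all its derivatives are bounded uniformly for $t\ge\tau>0$. The proof rests on compensated integrability along the characteristics of the electric field.
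\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Grazing collisions act as a fractional diffusion in velocity, so solutions of the non-cutoff Vlasov-Poisson-Boltzmann system are expected to become smooth at once. For soft potentials, Deng \cite{Deng} proved this for perturbations of a Maxwellian with four small derivatives. Here we obtain the smoothing effect for data that only lie in a Lebesgue space $L^p_{x,v}$ with $p<\infty$. Their density may be unbounded and may vanish on open sets. The diffusion then has neither an upper nor a lower ellipticity bound at the initial time.

\subsection{Equations}
The densities $F_\pm(t,x,v)\ge0$, with $x,v\in\R^3$, solve
\begin{equation}\label{vpb}
\begin{gathered}
\pa_tF_\pm+v\cdot\na_xF_\pm\pm E\cdot\na_vF_\pm=Q(S,F_\pm),\qquad S=F_++F_-,\\
E=-\na_x\phi,\qquad-\Delta_x\phi=\rho:=\int_{\R^3}(F_+-F_-)\,dv,\qquad F_\pm|_{t=0}=F_{0,\pm},
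\end{gathered}
\end{equation}
with $\phi\to0$ as $|x|\to\infty$. The collision operator is
\begin{gather*}
Q(S,F)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)(S'_*F'-S_*F)\,d\sigma dv_*,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,
\end{gather*}
where $F'=F(v')$, $S_*=S(v_*)$ and $S_*'=S(v_*')$. Weak solutions are understood through
\begin{equation}\label{weak}
\int Q(S,F)\varphi\,dv=\int F\,Q_S^*\varphi\,dv,\qquad Q_S^*\varphi=\iint BS_*(\varphi'-\varphi)\,d\sigma dv_*.
\end{equation}

\subsection{Collision Kernel}
As in \cite{Deng}, we take $B=|v-v_*|^\gamma b(\cos\theta)$, where $\theta$ is the angle between $v-v_*$ and $\sigma$. The function $b$ vanishes for $\theta>\pi/2$, and $\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s}$ on $(0,\pi/2]$. Our standing assumption is
\[
-3<\gamma\le0,\qquad0<s<1.
\]

The theory of \eqref{vpb} near a Maxwellian goes back to Guo \cite{Guo02} for hard spheres. Without cutoff, Duan and Liu \cite{DL} constructed global solutions for soft potentials with $s\ge1/2$, and Cao, Deng and Li \cite{CDL} treated polynomial tails. The smoothing effect is due to Deng, in \cite{DengH} for $\gamma+2s\ge0$ and in \cite{Deng} for $-\frac32-2s<\gamma\le-2s$. Deng and Duan \cite{DD} lowered the regularity of the data to the Wiener algebra on the torus, when $\gamma+2s\ge1$ and $s\ge1/2$. In these works the density is uniformly close to a constant.

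More is known without the field. Imbert and Silvestre \cite{IS} proved smoothness under pointwise hydrodynamic bounds, and He, Ji and Li \cite{HJL} obtained Gevrey smoothing for soft potentials. Small weighted $L^\infty$ perturbations were treated in \cite{AMSY,SS,Cao}. The result closest to ours is that of Henderson, Snelson and Tarfulea \cite{HST}, who construct classical solutions from large \emph{bounded} data that are positive on some ball. Deng and Sakamoto \cite{DS} study uniqueness of weak solutions. With angular cutoff, see \cite{HJKL} for small weighted $L^3$ data near vacuum, and \cite{DHWY,JWX} for bounded data of large amplitude and small entropy.

\subsection{Reformulation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Write $F_\pm=\mu+h_\pm$, $h=(h_+,h_-)$, $\bar h=h_++h_-$ and $j=\int v(h_+-h_-)\,dv$. Then
\begin{equation}\label{eq}
\begin{gathered}
\PP_\pm h_\pm=Q(S,h_\pm)+Q(\bar h,\mu)\mp E\cdot\na_v\mu,\\
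E=\na_x\Delta_x^{-1}\rho,\qquad\pa_tE=-\na_x\Delta_x^{-1}\na_x\cdot j,
\end{gathered}
\end{equation}
where $\PP_\pm=\pa_t+v\cdot\na_x\pm E\cdot\na_v-\ve\Delta_v$ and $\ve=0$.

To construct solutions we also use \eqref{eq} with $0<\ve\le1$ and $0\le t\le1$. In that case the factor $|v-v_*|^\gamma$ in $B$ is replaced by $\Phi(|v-v_*|)$, where
\[
\Phi(r)=r^\gamma(1+\ve r)^{-2},
\]
and $\mu$ denotes the centered Maxwellian of mass $1$ and temperature $1+2\ve t$. Thus $\PP_\pm F_\pm=Q(S,F_\pm)$ for every $\ve\in[0,1]$.

\subsection{Notations}
We write $\vv=(1+|v|^2)^{1/2}$, $\pa^\alpha_\beta=\pa_x^\alpha\pa_v^\beta$ and $\|u\|_{q,k}=\|\vv^ku\|_{L^q_{x,v}}$. The corresponding space is $L^q_k$. The space $H^\infty_\infty$ consists of the functions all of whose derivatives lie in every $L^2_k$. A solution is \emph{regular} on an interval $I$ if $F_\pm\ge0$, $h\in C^\infty(I;H^\infty_\infty)$ and $E\in C^\infty(I;H^\infty_x)$.

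Positive and negative parts are denoted by $u^+$ and $u^-$. Balls are $B(v,r)$ and $B_r=B(0,r)$. We fix a radial $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$. Constants in $\lesssim$ and $\approx$ do not depend on $\ve$ unless we say so. The relative entropy is
\[
\HH(t)=\iint\Psi\,dvdx+\frac{\|E\|^2_{L^2_x}}{2(1+2\ve t)},\qquad\Psi=\sum_\pm\Big(F_\pm\log\frac{F_\pm}\mu-F_\pm+\mu\Big),
\]
and $\HH_0$ is its initial value. Recall that
\begin{equation}\label{ent}
\sum_\pm\frac{h_\pm^2}{2(F_\pm+\mu)}\le\Psi\le\frac{|h|^2}\mu.
\end{equation}

\subsection{Main results}
We call $p\in(3,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
(3+\gamma)p>6+3\ell_p,\qquad\ell_p=\max\Big\{s,\frac9{8p-9}\Big\}<1.
\end{equation}
Every $p>9/(3+\gamma)$ is admissible. If $\gamma\ge-\min\{2/5,1-s\}$, every $p>3$ is admissible.

\begin{Thm}\label{main}
Let $-3<\gamma\le0$, $0<s<1$, and let $p$ be admissible. Assume $F_{0,\pm}=\mu+h_{0,\pm}\ge0$ and
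\begin{equation}\label{data}
\|h_0\|_{L^p_{x,v}}+\|E_0\|_{L^2_x}+\|h_0\|_{2,k}\le M_k<\infty\qquad\text{for all }k\ge0.
\end{equation}
The constants in (1) and (2) depend on the data only through $(M_k)$.

\smallskip\noindent
(1) There are $T>0$ and a solution of \eqref{vpb}, regular on $(0,T]$, with $(h(t),E(t))\to(h_0,E_0)$ in $L^2$ as $t\to0$. For all $\tau\in(0,T)$ and all $k,n,\alpha,\beta$,
\begin{equation}\label{smooth}
\sup_{\tau\le t<T}\Big(\|\pa_t^n\pa^\alpha_\beta h\|_{2,k}+\|\pa_t^n\pa^\alpha E\|_{L^2_x}\Big)\le C_{\tau,k,n,\alpha,\beta}.
\end{equation}

\smallskip\noindent
(2) There is $\epsilon_0>0$ such that one can take $T=\infty$ whenever $\HH_0\le\epsilon_0$. The right side of \eqref{smooth} can then be replaced by $C_{\tau,k,n,\alpha,\beta,\vt}\HH_0^\vt$ for any $0<\vt<1/2$.

\smallskip\noindent
(3) Let $0<T\le\infty$, and consider any nonnegative weak solution of \eqref{vpb} on $(0,T)$ such that
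\begin{equation}\label{cond}
E\in L^\infty_tL^2_x,\qquad h\in L^\infty_tL^q_k\quad(2\le q<\infty,\ k\ge0),\qquad S\ge c>0\ \text{ for }|v|\le1.
\end{equation}
Then it is regular on $(0,T)$, and \eqref{smooth} holds with constants that depend on the solution only through the bounds in \eqref{cond}.
\end{Thm}

We compare this with \cite[Theorem 1.1]{Deng}, which concerns $f=\mu^{-1/2}h$. There $f_0$ is small in a weighted $H^4_{x,v}$ space. In addition, either all moments of $f(t)$ are assumed bounded, or the smallness is imposed with a weight depending on the number of derivatives to be gained. Uniformity in time requires smallness in $L^1_x$ as well. By \eqref{ent}, Theorem \ref{main} needs only that $\|f_0\|_{L^2}+\|E_0\|_{L^2}$ be small in terms of $\|h_0\|_{L^p}$. This one condition serves all orders of differentiation and all $\gamma\in(-3,0]$.

Since $H^4(\R^6)\subset L^\infty$, part (3) applies to the small $H^4$ solutions of \cite{Deng} and gives $f\in C^\infty$ with no moment hypothesis. Our estimates, like our hypotheses, carry polynomial weights on $h$. For the solutions of \cite{Deng}, interpolation upgrades these weights to $\mu^{-1/2+\delta}$ for any $\delta>0$. We make no claim for $\delta=0$.

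The exponent should be compared with scaling. The Boltzmann equation is invariant under $F\mapsto\nu\lambda^{3+\gamma}F(\nu t,\nu\lambda x,\lambda v)$, which multiplies the $L^p_{x,v}$ norm by $\nu^{1-3/p}\lambda^{3+\gamma-6/p}$. The subcritical range is therefore $p>\max\{3,6/(3+\gamma)\}$. We cover all of it when $\gamma\ge-\min\{2/5,1-s\}$. For smaller $\gamma$ we fall short, by a factor less than $3/2$ in $p$. We do not prove that smoothing fails below the scaling threshold, and we do not prove uniqueness for the data \eqref{data}.

\smallskip
The proof has four ingredients. The first closes the $L^p$ estimate, which contains $p+1$ copies of the solution. We apply Serre's compensated integrability \cite{Serre1,Serre2} to $|h|^p$. Serre used it for $F$ itself, through the conservation laws. It tolerates an unbounded density because it sees the collision term only in $L^1_{t,x}$. To reach \eqref{adm}, we localize it along the characteristics of a mollified field.

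The second ingredient is a maximum principle, proved by De Giorgi's method, whose constants do not depend on the size of the lower bound being propagated. With it, the mass spreading scheme of \cite{HSTlow} can be run for unbounded coefficients.

The third is a Littlewood-Paley bootstrap, which uses that the coefficients are velocity averages. The gain for such averages comes from a multiplier of the kind used in \cite{AHL,Deng}. A related gain is exploited in \cite{DS}.

Finally, the entropy dissipation controls $\pa_t\phi$ in $L^3_tL^\infty_x$. This reflects the better behavior of the difference of the two species, observed by Wang \cite{Wang} for the Landau operator. Velocity tails are then bounded for all time by barriers as in \cite{IMS}. We take the barriers to be functions of the particle energy, in the spirit of Guo's weight $e^{\pm\phi}$ \cite{Guo12}.

\smallskip
Section \ref{sec2} contains the estimates on $Q$, the dispersive estimates and the macroscopic estimate. Section \ref{sec3} proves the regularity.

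\section{Preliminaries}\label{sec2}
The cancellation lemma \cite{ADVW} and Carleman's change of variables (see \cite{Sil}) give
\begin{equation}\label{split}
Q(S,F)=L_SF+(\mathfrak c*S)F,\qquad|\mathfrak c(z)|\lesssim\Phi(|z|),
\end{equation}
where, as principal values,
\[
L_SF(v)=\int_{\R^3}S(v-z)\int_{w\perp z,\,|w|\le|z|}\big(F(v+w)-F(v)\big)\kappa(z,w)\,dwdz=\int K_S(v,v')(F'-F)\,dv'.
\]
If $w=|z|\tan\frac\theta2\,\omega$ with $\omega$ a unit vector orthogonal to $z$, then
\begin{equation}\label{kappa}
\kappa\,dw=\frac{\Phi(|z|/\cos\frac\theta2)}{\cos^3\frac\theta2}\,b(\cos\theta)\sin\theta\,d\theta d\omega,\qquad\kappa\approx\frac{\Phi(|z|)|z|^{2s}}{|w|^{2+2s}}.
\end{equation}
The kernel $K_S(v,v+w)$ is even in $w$, and for $S\ge0$,
\begin{equation}\label{K}
K_S(v,v+w)\approx|w|^{-3-2s}\int_{z\perp w,\,|z|\ge|w|}S(v-z)\Phi(|z|)|z|^{1+2s}\,dz.
\end{equation}
Put
\[
A_S(v)=\int\jb{v_*}^5|S_*|\Phi(|v-v_*|)\,dv_*,\qquad d_S(g)(v)=\int K_S(v,v')(g'-g)^2\,dv'.
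\]
Since $|v-v_*|\le2\vv\jb{v_*}$, the definition of $\Phi$ and \eqref{kappa} give
\begin{equation}\label{A}
\Phi(\vv)\|S\|_{L^1_v}+\int K_{|S|}(v,v+w)\min\Big\{1,\frac{|w|^2}{\vv^2}\Big\}dw\lesssim A_S(v).
\end{equation}

We begin with the action of $Q$ on smooth test functions.

\begin{Lem}\label{test}
Let $S\ge0$.

(i) If $|\na^i\varphi|\le\vv^{-i}$ for $i\le2$, then $|Q_S^*\varphi|\lesssim A_S$.

(ii) If $0<r\le1$ and $|\na^i\varphi|\le r^{-i}\vv^{-2}$ for $i\le2$, then
\[
\Big|\int Q(S,g^2)\varphi\,dv\Big|\lesssim r^{-s}\int\big(d_S(g)+A_Sg^2\big)\,dv.
\]
\end{Lem}
\begin{proof}
Let $z=v-v_*$, so that $v'-v=|z|\sin\frac\theta2\cos\frac\theta2\,\omega-\sin^2\frac\theta2\,z$.

(i) Put $\theta_1=\min\{1,\vv/|z|\}$. For $\theta\le\theta_1$, expand $\varphi'$ to second order and integrate in $\omega$. For $\theta>\theta_1$, use $|\varphi|\le1$. This gives $|\int b(\varphi'-\varphi)d\sigma|\lesssim\theta_1^{-2s}\lesssim\jb{v_*}^2$.

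(ii) With $G=g^2$, the pre-post collisional change of variables gives
\[
2\int G\,Q_S^*\varphi=-\iint K_S\,(G'-G)(\varphi'-\varphi)+\int G\,(Q_S^*-L_S)\varphi.
\]
The points $v$, $v'$ and $v+w$ are at distance $\approx|z|$ from $v_*$. So any two of them, $a_1$ and $a_2$, satisfy
\[
|\varphi(a_1)-\varphi(a_2)|\lesssim\min\{1,|a_1-a_2|/r\}\min\{1,\jb{v_*}^2\jb z^{-2}\}.
\]
By Cauchy-Schwarz, the first integral on the right is $\lesssim r^{-s}(\int d_S(g))^{1/2}(\int A_SG)^{1/2}$. In the variables $(v_*,\theta,\omega)$, the densities of $Q_S^*$ and $L_S$ differ by a factor $1+O(\theta^2)$, and $|v+w-v'|\lesssim\theta^2|z|$. Since $\int b\min\{1,\theta^2|z|/r\}d\sigma\lesssim(|z|/r)^s$, we get $|(Q_S^*-L_S)\varphi|\lesssim r^{-s}A_S$.
\end{proof}

Jumps between very different speeds are collected in
\[
\RR(S,F)(v)=\int_{10\jb{v'}\le\vv}K_{|S|}(v,v')|F'|\,dv'.
\]
Fix $\vs\in(\max\{1,2s\},2)$. Splitting the remaining jumps at $|w|=1$ gives
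\begin{equation}\label{point}
|Q(S,F)(v)|\lesssim\int|S(v-z)|\Phi(|z|)\jb z^{2s}dz\sup_{10\jb{v'}>\vv}\|F\|_{C^\vs(B(v',1))}+\RR(S,F)(v).
\end{equation}

\begin{Lem}\label{tail}
Let $m=\vv^k$ with $k\ge7$, let $q\ge2$, and write $L^q_\Phi=L^q(\Phi(\vv)dv)$. Then
\begin{gather}
\RR(S,F)(v)\lesssim\Phi(\vv)\|F\|_{L^1_v}\sup_{|v_*|\ge1.1|v|}(|v_*|/|v|)^7|S_*|,\label{t1}\\
\int m\RR(S,F)|u|^{q-1}dv\lesssim\|F\|_{L^1_v}\|mS\|_{L^q_\Phi}\|u\|_{L^q_\Phi}^{q-1}.\label{t2}
\end{gather}
If $S\ge0$ and $u=mh$, then
\begin{equation}\label{t3}
|mQ(S,h)-L_Su|\lesssim A_S|u|+(A_Sd_S(u))^{1/2}+m\RR(S,h).
\end{equation}
\end{Lem}
\begin{proof}
In $\RR$ we have $|v'|\le|v|/10$. The point $v_*=v-z$ in \eqref{K} satisfies $|v_*-v'|\ge\sqrt2|w|$. Hence $|v_*|\ge1.1|v|$, $|w|\approx\vv$ and $|z|\approx|v_*|\approx|v_*-v'|$, and so
\[
K_{|S|}(v,v')\lesssim\int_{z\perp w,\,|z|\ge|w|}\Phi(|z|)\frac{|w|^2}{|z|^4}\Big(\frac{|v_*|}{|v|}\Big)^7|S_*|\,dz.
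\]
For fixed $v'$, regard $\Phi(|z|)|w|^2|z|^{-4}dzdv$ as a measure in $(v,v_*)$. Its $v$-marginal has density $\lesssim\Phi(\vv)$, which proves \eqref{t1}. For fixed $v_*$, the point $v$ lies on the sphere with diameter $[v',v_*]$, and the coarea factor is $|w|/|v_*-v'|\le1$. So the $v_*$-marginal has density $\lesssim\Phi(\jb{v_*})$. H\"older's inequality gives \eqref{t2}.

For \eqref{t3}, note that $mL_Sh-L_Su=\int K_S(m/m'-1)u'\,dv'$. The region $10\jb{v'}\le\vv$ contributes at most $m\RR(S,h)$. Elsewhere $|m/m'-1|\lesssim\min\{1,|w|/\vv\}$, and we write $u'=u+(u'-u)$. The first part is $O(A_S|u|)$ by evenness and \eqref{A}. The second is handled by Cauchy-Schwarz and \eqref{A}.
\end{proof}

These bounds make the approximate problem semilinear.

\begin{Lem}\label{local}
Let $\ve>0$. Data $(h,E)\in H^\infty_\infty\times H^\infty_x$ with $F_\pm\ge0$, given at a time $t_0<1$, launch a regular solution of \eqref{eq}. Its lifespan is bounded below in terms of $\ve$, $1-t_0$ and finitely many norms of the data.
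\end{Lem}
\begin{proof}
Constants may depend on $\ve$ here. Let $|u|_k=\sup_v\vv^k\|u(\cdot,v)\|_{H^2_x}$, and let $|u|_{k,\vs}$ be the corresponding weighted $C^\vs_v(H^2_x)$ norm. Since $H^2_x$ is an algebra and $\Phi(|z|)\jb z^{2s}\lesssim|z|^\gamma$, \eqref{point} and \eqref{t1} give
\[
|Q(S,F)|_k\lesssim|S|_7|F|_{k,\vs}+|S|_k|F|_7\qquad(k\ge7).
\]
The analogous linear bounds hold when one entry is $\mu$. The Gaussian kernel of the semigroup generated by $\ve\Delta_v-v\cdot\na_x$ maps $|\cdot|_k$ to $|\cdot|_{k,\vs}$ with norm $\lesssim t^{-\vs/2}$, which is integrable.

Determine $E$ from the equation for $\pa_tE$; this propagates $\na_x\cdot E=\rho$. Duhamel's formula is then a contraction for $\sup_t|h|_{7,\vs}$ on a short interval. The fields $\pa_{x_i}$ and $\pa_{v_i}+t\pa_{x_i}$ commute with $\pa_t+v\cdot\na_x-\ve\Delta_v$ and obey Leibniz's rule on the quadratic terms. By induction, higher weights and derivatives of the Picard iterates satisfy linear Volterra inequalities. They are therefore bounded on the same interval.

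For positivity, let $y(t)=\max_\pm\sup_{x,v}\vv^7(F_\pm)^-$. If $y>0$, the supremum is attained, say for $F=F_\pm$. At that point
\[
Q(S,F)=Q(S^+,F+y\vv^{-7})-yQ(S^+,\vv^{-7})-Q(S^-,F)\ge-Cy\vv^{-7}.
\]
Thus $y'\le Cy$ almost everywhere, and $y=0$.
\end{proof}

The next lemma is a crude form of the coercivity estimate of \cite{ADVW}.

\begin{Lem}\label{coer}
If $S\ge c\1_{B_1}$ with $c>0$, then $\|\vv^{-4}g\|^2_{H^s_v}\lesssim\int(d_S(g)+g^2)\,dv$.
\end{Lem}
\begin{proof}
Given $v_0$, let $g_0=\chi(8(v-v_0))g$, and choose a ball $O\subset B(v_0,\frac34)\setminus B_{1/4}$ of radius $\frac14$. If $z\in O$ and $|v-v_0|\le\frac14$, then $S(v-z)\ge c$. By \eqref{kappa},
\[
\int_O\int_{w\perp z,\,|w|\le1/8}\frac{\|g_0(\cdot+w)-g_0\|_{L^2}^2}{|w|^{2+2s}}\,dwdz+\|g_0\|_{L^2}^2\lesssim\jb{v_0}^5\int_{B(v_0,1)}(d_S(g)+g^2).
\]
We have $\int_O|\eta\wedge z|^{2s}|z|^{-2s}dz\gtrsim\jb{v_0}^{-2}|\eta|^{2s}$. By Plancherel's theorem, the left side is therefore $\gtrsim\jb{v_0}^{-2}\|g_0\|_{H^s}^2$. Multiply by $\jb{v_0}^{-6}$ and integrate in $v_0$.
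\end{proof}

We also need the fact that $Q$ averages its first argument. Let $\Pi_\lambda=\chi(D_v/\lambda)$ and $\beta_0=\frac14\min\{s,3+\gamma\}$.

\begin{Lem}\label{upper}
Let $N,\lambda\ge1$ and $\frac1{q_1}+\frac1{q_2}=\frac12$. If $\varphi$ has $v$-frequencies in $B_N$, then, with all integrals taken in $(t,x,v)$,
\[
|(Q(S,F),\varphi)|+\lambda^{\beta_0}|(Q((1-\Pi_\lambda)S,F),\varphi)|\lesssim N^{2s}\|\vv^6S\|_{L^{q_1}}\|\vv^6F\|_{L^{q_2}}\|\varphi\|_{L^2}.
\]
\end{Lem}
\begin{proof}
In \eqref{weak}, put $z=v-v_*$. Exchanging the directions of $z$ and $\eta$ by a reflection, as in Bobylev's identity, we find
\begin{equation}\label{bob}
(Q(S,F),\varphi)=\int\Phi(|z|)\big(S(\cdot-z)F,\,n(z,D_v)\varphi\big)dz,
\end{equation}
where $n(z,\eta)=\int b(\sigma\cdot\eta/|\eta|)(e^{iz\cdot\zeta}-1)\,d\sigma$ and $\zeta=(|\eta|\sigma-\eta)/2$. Let $\varrho=|z||\eta|$. Splitting at $\theta=1/\varrho$ gives $|n|\lesssim\varrho^s+\varrho^{2s}$ and $\int b|e^{iz\cdot\zeta}-1|^2d\sigma\lesssim\varrho^{2s}$. Moreover,
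\[
n(z+y,\eta)-n(z,\eta)=n(y,\eta)+\int b\,(e^{iz\cdot\zeta}-1)(e^{iy\cdot\zeta}-1)\,d\sigma.
\]
For $|\eta|\le N$, this difference is $\lesssim N^{2s}|y|^s\jb y\jb z$, and $|n|\lesssim N^{2s}\jb z^2$. Since $\beta_0<\min\{s,3+\gamma\}$, it follows that
\begin{equation}\label{trans}
\int\jb z^{-6}\sup_{|\eta|\le N}|(\Phi n)(z+y,\eta)-(\Phi n)(z,\eta)|\,dz\lesssim N^{2s}|y|^{\beta_0}\jb y^2.
\end{equation}
H\"older's inequality gives $\|S(\cdot-z)F\|_{L^2}\lesssim\jb z^{-6}\|\vv^6S\|_{L^{q_1}}\|\vv^6F\|_{L^{q_2}}$, which proves the first bound. For the second, write $(1-\Pi_\lambda)S=\int\lambda^3\check\chi(\lambda y)(S-S(\cdot-y))\,dy$. In \eqref{bob}, move the translation onto $\Phi n$ and use \eqref{trans}.
\end{proof}

We turn to the dispersive estimates. Serre's inequality \cite{Serre1,Serre2} states that an integrable field $\mathbb T$ of positive semidefinite symmetric $4\times4$ matrices on $\R^4$, whose row-wise divergence is a finite measure, satisfies
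\begin{equation}\label{serre}
\int_{\R^4}(\det\mathbb T)^{1/3}\le C\big(|\operatorname{Div}\mathbb T|(\R^4)\big)^{4/3}.
\end{equation}
(The integrable case follows from the compactly supported one by a cutoff.) In the next two lemmas, $H$ and $G$ are $C^{1,1}$ functions whose derivatives up to order two are integrable against every power of $\vv$.

\begin{Lem}\label{CI}
If $H\ge0$ on $[t_0,t_1]\times\R^6$, then
\[
\|H\|_{L^{4/3}_{t,x}L^{2/3}_v}\lesssim\sum_{i=0,1}\|\vv H(t_i)\|_{L^1_{x,v}}+\Big\|\int(1,v)(\pa_t+v\cdot\na_x)H\,dv\Big\|_{L^1_{t,x}}.
\]
\end{Lem}
\begin{proof}
Apply \eqref{serre} to $\mathbb T=\1_{[t_0,t_1]}\int(1,v)\otimes(1,v)H\,dv$. If $H(t,x,\cdot)$ has mass $m$, mean $u$ and covariance $\Sigma$, then $\det\mathbb T=m^4\det\Sigma$. H\"older's inequality with the weight $1+|\Sigma^{-1/2}(v-u)|^2$ gives $\int H^{2/3}dv\lesssim m^{2/3}(\det\Sigma)^{1/6}$. Thus $\|H\|_{L^{2/3}_v}^{4/3}\lesssim(\det\mathbb T)^{1/3}$.
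\end{proof}

From now on we assume
\begin{equation}\label{ell}
p>3,\qquad(3+\gamma)p>6+3\ell,\qquad\text{where }\ \ell=\ell_p\text{ if }\ve=0,\quad\ell=1\text{ if }\ve>0.
\end{equation}
Put $\alpha_p=1-\frac9{4p}$ and $k_0=12+\frac{10}s$. For functions $G\ge0$ and $S$ on $I\times\R^6$, define
\begin{gather*}
[G]_r(v)=\Big(\frac1{|B_r|}\int_{B(v,r)}G^{2/3}\Big)^{3/2},\\
\|G\|_X=\|\vv^{-1}G\|_{L^{4/3}_{t,x}L^{2/3}_v}+\sup_{0<r\le1}r^{3(2+\ell)/4}\|\vv^{-2}[G]_r\|_{L^{4/3}_{t,x,v}},\qquad\|S\|_Z=\big\||\vv^{k_0}S|^p\big\|_X^{1/p}.
\end{gather*}
These are monotone quasi-norms. We write $\|\cdot\|_1$ for the norm of $L^1(I\times\R^6)$.

\begin{Lem}\label{disp}
Let $S,E$ come from a regular solution on $I=[t_0,t_1]$, with $|I|\le1$ and $\|E\|_{L^1(I;C^{\alpha_p})}\le1$. Let $\PP=\PP_\pm$. Suppose that $G=g^2$ satisfies
\begin{equation}\label{sub}
\PP G+c\,d_S(g)\le Q(S,G)+R
\end{equation}
with $c>0$ and $R\ge0$. Put $\E=\|G(t_0)\|_{L^1_{x,v}}+\|R\|_1$. Then
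\[
\sup_I\|G\|_{L^1_{x,v}}\le\E,\qquad c\|d_S(g)\|_1\le\E,\qquad\|G\|_X\lesssim\E':=\E+\|A_SG\|_1.
\]
\end{Lem}
\begin{proof}
{\bf Step 1.} Write $\PP G=Q(S,G)+R-\Gamma$ with $\Gamma\ge c\,d_S(g)$. Integration gives the first two bounds and $\|\Gamma\|_1\le\E$. Apply Lemma \ref{CI} to $H=\vv^{-1}G$, and Lemma \ref{test}(i) to $\varphi=(1,v)/\vv$. The field and viscosity terms are integrated by parts in $v$. This bounds the first term of $\|G\|_X$.

Since $\int\vv^{-8/3}[G]_r^{4/3}dv\lesssim r^{-3}\|\vv^{-1}G\|_{L^{2/3}_v}^{4/3}$, the second term is also bounded if $\ell=1$.

{\bf Step 2.} Let $\ve=0$ and $0<r\le1$. Put $r_1=r^{2/(1+\alpha_p)}$, so that
\[
r/r_1=r_1^{\alpha_p}/r=r^{-9/(8p-9)}\le r^{-\ell}.
\]
Let $\bar E$ be the mollification of $E$ in $x$ at scale $r_1$. Let $(\bar x,\bar v)(t)$ solve $\bar x'=\bar v$, $\bar v'=\pm\bar E(t,\bar x)$, starting from $y=(x_0,v_0)$ at time $t_0$. This flow preserves Lebesgue measure, and $|\bar v-v_0|\le1$. Define
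\[
\zeta_y=\jb{v_0}^{-2}\chi\Big(\frac{x-\bar x}{r_1}\Big)\chi\Big(\frac{v-\bar v}{2r}\Big),\qquad\varphi_y=\Big(1,\frac{v-\bar v}r\Big)\zeta_y.
\]
Then
\begin{equation}\label{phi}
|\na_v^i\varphi_y|\lesssim r^{-i}\vv^{-2},\qquad|\PP\varphi_y|\lesssim r^{-\ell}(1+\|E(t)\|_{C^{\alpha_p}})\vv^{-2}.
\end{equation}
On a subinterval $J$, apply Lemma \ref{CI} to $H(t,x,v)=(\zeta_yG)(t,\bar x+rx,\bar v+rv)$. Divergences in $v$ integrate to zero, so after undoing the scaling we obtain
\begin{equation}\label{tube}
\int_J\int\|\zeta_yG\|^{4/3}_{L^{2/3}_v}\,dxdt\lesssim r\,m_y^{4/3},
\end{equation}
where
\[
m_y=\sum_{t\in\pa J}\|\varphi_yG(t)\|_{L^1_{x,v}}+\Big\|\int\PP(\varphi_yG)\,dv\Big\|_{L^1(J\times\R^3)}.
\]

For fixed $(t,x,v)$, the set of $y$ with $\zeta_y\ne0$ has measure $\lesssim(rr_1)^3$. Consequently, for any signs $e_y(t,x)$, each component of $(rr_1)^{-3}\int e_y\varphi_y\,dy$ satisfies the first bound in \eqref{phi}. Apply Lemma \ref{test}(ii) both to $\varphi_y$ and to these superpositions. Since $s\le\ell$, we get
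\begin{gather*}
\sup_ym_y+(rr_1)^{-3}\int m_y\,dy\lesssim\E+r^{-\ell}\int_J\mathfrak n(t)\,dt,\\
\mathfrak n(t)=(1+\|E(t)\|_{C^{\alpha_p}})\E+\|d_S(g)+A_SG\|_{L^1_{x,v}}.
\end{gather*}
We have $\int_I\mathfrak n\lesssim\E'$. Divide $I$ into $\lceil r^{-\ell}\rceil$ intervals $J$ on which $\int_J\mathfrak n$ is the same. On each of them, $(rr_1)^{-3}\int m_y^{4/3}dy\lesssim(\E')^{4/3}$. Integrate \eqref{tube} against $(rr_1)^{-3}dy$, change variables to $(\bar x,\bar v)$, and sum over $J$. The result is
\[
r^3\int_I\iint\vv^{-8/3}[G]_r^{4/3}\lesssim r^{1-\ell}(\E')^{4/3}.\qedhere
\]
\end{proof}

The term $\|A_SG\|_1$ is controlled by the dissipation that $S$ itself produces. No lower bound on $S$ is needed for this.

\begin{Lem}\label{form}
For $S\ge0$, $G=g^2$ and $0<\delta\le1$,
\begin{equation}\label{f1}
\|A_SG\|_1\lesssim\delta\|d_S(g)\|_1+\delta^{-2/s}\|S\|_Z\|G\|_X^{3/p}\|G\|_1^{1-3/p}.
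\end{equation}
There is also $\iota\in(0,\frac19]$ such that, whenever $G\le\1_\Omega$,
\begin{equation}\label{f2}
\|A_SG\|_1\lesssim\delta\|d_S(g)\|_1+\delta^{-2/s}\|S\|_Z\big(\|\1_\Omega\|_X+|\Omega|\big)^{1+\iota}.
\end{equation}
\end{Lem}
\begin{proof}
{\bf Step 1.} Fix $v_*$, put $z=v-v_*$, and define $\varrho\le1$ by $\varrho^{2s}=\delta\jb{v_*}^{-5}$. Let $\bar g(v)$ be the mean of $g$ on the disc $\{v+w:w\perp z,\ |w|\le\varrho|z|\}$. By \eqref{kappa},
\[
\jb{v_*}^5\Phi(|z|)(g-\bar g)^2\lesssim\delta\int(g(v+w)-g(v))^2\kappa\,dw.
\]
If $r\le|z|\le2r$, the disc lies in $B(v_*,3r)$. So $\varrho^2r^2|\bar g(v)|$ is bounded by the integral of $|g|\1_{B(v_*,3r)}$ over the plane through $v$ with normal $z$. By the Fourier slice theorem, the Radon transform maps $\dot H^{-1}(\R^3)$ into $L^2(\mathbb S^2\times\R)$. Since $L^{6/5}\subset\dot H^{-1}$, polar coordinates in $z$ give
\[
\int_{r\le|z|\le2r}\bar g^2\,dv\lesssim\varrho^{-4}r^{-2}\|g\|^2_{L^{6/5}(B(v_*,3r))}.
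\]
Write $\{G\}_r(v)=(|B_r|^{-1}\int_{B(v,r)}G^{3/5})^{5/3}$ and $\tilde S=\vv^{5+10/s}S$. Summing over $r\in2^{\mathbb Z}$ and integrating against $S_*$, we obtain
\begin{equation}\label{f3}
\|A_SG\|_1\lesssim\delta\|d_S(g)\|_1+\delta^{-2/s}\sum_rr^{3+\gamma}\|\tilde S\{G\}_{3r}\|_1.
\end{equation}

{\bf Step 2.} Let $0<\vt<1$, $\frac1a=1-\frac\vt4$ and $Y=\|G\|_X^\vt\|G\|_1^{1-\vt}$. The quantity $[G]_r$ is at most the mean of $G$ on $B(v,r)$. For $r\ge1$ it is also $\lesssim r^{-7/2}\vv\|\jb\cdot^{-1}G\|_{L^{2/3}_v}$. Interpolation gives
\begin{equation}\label{f4}
\begin{aligned}
\|\vv^{-2}[G]_r\|_{L^a_{t,x,v}}&\lesssim r^{-3\vt(2+\ell)/4}Y&&(r\le1),\\
\|\vv^{-1}[G]_r\|_{L^a_{t,x}L^\infty_v}&\lesssim r^{-3-\vt/2}Y&&(r\ge1).
\end{aligned}
\end{equation}
Let $\tilde S_r(v)$ be the mean of $\tilde S$ on $B(v,r)$, so that $\tilde S_r\le[\tilde S^p]_r^{1/p}$. By the choice of $k_0$,
\[
\|\vv^3\tilde S_r\|_{L^{4p/3}_{t,x,v}}\lesssim r^{-3(2+\ell)/(4p)}\|S\|_Z\quad(r\le1),\qquad\|\vv^2\tilde S\|_{L^{4p/3}_{t,x}L^1_v}\lesssim\|S\|_Z.
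\]

Take $\vt=3/p$, so that $a$ is conjugate to $4p/3$, and use $\{G\}_r\le[G]_r$. For $r\le\frac14$ we have $\|\tilde S\{G\}_{3r}\|_1\lesssim\|\tilde S_r\{G\}_{4r}\|_1$. The corresponding term of the sum in \eqref{f3} is therefore $\lesssim r^{3+\gamma-3(2+\ell)/p}\|S\|_ZY$. For $r\ge\frac12$ the term is $\lesssim r^{\gamma-\vt/2}\|S\|_ZY$. By \eqref{ell} the sum converges, which proves \eqref{f1}.

If $G\le\1_\Omega$, then $\{G\}_r\le[\1_\Omega]_r^{10/9}\le[\1_\Omega]_r^{1+\iota}$. Apply \eqref{f4} to $\1_\Omega$ with $a(1+\iota)$ in place of $a$, and raise it to the power $1+\iota$. For small $\iota$ the sum still converges. This proves \eqref{f2}.
\end{proof}

We end this section with the entropy inequality and a macroscopic estimate. Let
\[
\D(t,x)=\sum_{i,i'\in\{+,-\}}\iiint B\Big(\sqrt{F_i(v_*')F_{i'}(v')}-\sqrt{F_i(v_*)F_{i'}(v)}\Big)^2d\sigma dv_*dv.
\]

\begin{Lem}\label{entropy}
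A regular solution on $[t_0,t_1]$ satisfies $\HH(t_1)+\int_{t_0}^{t_1}\int\D\,dxdt\le\HH(t_0)$.
\end{Lem}
\begin{proof}
Assume $\HH(t_0)<\infty$. The usual $H$-theorem computation, done with $F_\pm+\delta\mu$ and then $\delta\to0$, gives
\[
\pa_t\int\Psi\,dv+\na_x\cdot\int v\Psi\,dv+\D\le\frac{E\cdot j}{1+2\ve t}.
\]
The viscous term has the good sign because $\pa_t\mu=\ve\Delta_v\mu$. Test with $e^{-\jb x/R}$. The flux from $|v|\le R^{1/2}$ is at most $R^{-1/2}\iint\Psi e^{-\jb x/R}$. The remaining flux tends to $0$ as $R\to\infty$, since $\Psi\le C\vv^2|h|$ and $h\in L^2_k$ for every $k$. Apply Gronwall's lemma, let $R\to\infty$, and use $\int E\cdot j=-\frac12\pa_t\|E\|_{L^2}^2$.
\end{proof}

\begin{Lem}\label{macro}
There is $\delta_0\in(0,\frac12\min_{|v|\le4}\mu)$ with the following property. If $\ve=0$ and a regular solution satisfies $|h|\le\delta_0\vv^{-12}$ on $[t_1,t_2)$, then
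\[
\sup_{[t_1,t_2)}\|\phi\|^3_{L^\infty_x}+\int_{t_1}^{t_2}\|\pa_t\phi\|^3_{L^\infty_x}\,dt\lesssim\HH(t_1).
\]
\end{Lem}
\begin{proof}
Write $|y|_\gamma=\|\vv^{\gamma/2}y\|_{L^2_v}$ and
\[
\mathcal Q(y)=\iiint_{\theta\le\pi/2}|v-v_*|^\gamma\big(y'\sqrt{\mu_*'}-y\sqrt{\mu_*}\big)^2\,d\sigma dv_*dv\lesssim|y|_\gamma^2.
\]
Let $\mathbf P$ be the orthogonal projection onto the span of $\sqrt\mu$, $v_i\sqrt\mu$ and $|v|^2\sqrt\mu$. By \cite[Theorem 1.1]{Mouhot}, for $y=\sqrt\mu\,\varphi\in L^2_v$,
\[
\iiint|v-v_*|^\gamma\mu\mu_*(\varphi'+\varphi_*'-\varphi-\varphi_*)^2\,d\sigma dv_*dv\gtrsim|y-\mathbf Py|_\gamma^2.
\]
The integrand is even in $\sigma$, so the left side is at most $8\mathcal Q(y)$. Hence also $\mathcal Q(\mathbf Py)\lesssim\mathcal Q(y)$. On the range of $\mathbf P$, the form $\mathcal Q$ vanishes only on $\R\sqrt\mu$. Therefore $\min_{a\in\R}|y-a\sqrt\mu|_\gamma^2\lesssim\mathcal Q(y)$.

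Take $y=\sqrt{F_+}-\sqrt{F_-}$. If $\mu$ is replaced by $F_+$ in $\mathcal Q(y)$, the result is $\lesssim\D$. Since $(\sqrt{F_\pm}-\sqrt\mu)^2\le|h|$, we get $\mathcal Q(y)\lesssim\D+\delta_0|y|_\gamma^2$. So, for small $\delta_0$, the minimizer $a$ satisfies $|y-a\sqrt\mu|_\gamma^2\lesssim\D+\delta_0a^2$. Multiplying $y$ by $\sqrt{F_+}+\sqrt{F_-}$ gives $\|\vv^2(F_+-F_--2a\mu)\|^2_{L^1_v}\lesssim\D+\delta_0a^2$. It follows that
\[
F_+-F_-=\rho\mu+W,\qquad e:=\|\vv^2W\|_{L^1_v},\qquad e^2\lesssim\D+\delta_0\rho^2.
\]

In particular $|j|\le e$. The difference of the two momentum equations is
\[
\pa_tj+\na_x\rho+\na_x\cdot\int v\otimes v\,W\,dv-E\int S\,dv=\int v\big(Q(S,W)+\rho\,Q(\bar h,\mu)\big)dv.
\]
By \eqref{weak} the right side is $O(e+\delta_0|\rho|)$, and $\int S\,dv\ge1$. Take the $L^2_x$ product with $-E$, and use $\|\na_xE\|_{L^2}=\|\rho\|_{L^2}$ and $\|\pa_tE\|_{L^2}\le\|j\|_{L^2}$. For small $\delta_0$ this yields
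\[
\tfrac14\|\rho\|_{L^2_x}^2\le\pa_t(j,E)_{L^2_x}+C\int\D\,dx.
\]
By \eqref{ent}, $|(j,E)|\lesssim\HH$. Lemma \ref{entropy} now gives $\int\|j\|_{L^2}^2dt\lesssim\HH(t_1)$.

Finally, $\pa_t\phi=\Delta^{-1}\na\cdot j$ and $\phi=-\Delta^{-1}\na\cdot E$, while $\|\Delta^{-1}\na u\|^3_{L^\infty}\lesssim\|u\|_{L^2}^2\|u\|_{L^\infty}$. We have $\|j\|_{L^\infty}\lesssim1$, which gives the bound on $\pa_t\phi$. For $\phi$, splitting at frequency $R$ gives $\|\phi\|_{L^\infty}\lesssim R^{1/2}\|E\|_{L^2}+R^{-1/2}\|\rho\|_{L^2}$, and also $\|\phi\|_{L^\infty}\lesssim R^{1/2}\|E\|_{L^2}+R^{-1}\|E\|_{L^\infty}$. The latter gives the stated bound when $\HH(t_1)\le1$, since then $\|E\|_{L^\infty}\lesssim\|\rho\|_{L^2\cap L^\infty}\lesssim1$. We use the lemma only in this case; in general the constant also depends on an upper bound for $\HH(t_1)$.
\end{proof}

\section{Regularity}\label{sec3}
The main work is the following a priori estimate, which is uniform in $\ve\in[0,1]$.

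\begin{Thm}\label{apriori}
Assume \eqref{ell}. Consider regular solutions of \eqref{eq} on $[0,T']$ whose data satisfy
\[
\|E(0)\|_{L^2_x}+\|h(0)\|_{2,k}+\|h(0)\|_{p,k}\le M_k\qquad(k\ge0).
\]
There is $T\in(0,\frac12]$, depending on the data only through $M_{k_0}$, such that the following holds when $\tau<T'\le T$. On $[\tau,T']$ we have \eqref{smooth}, and $F_\pm\ge c_\tau>0$ for $|v|\le4$. Each constant depends on finitely many $M_k$ and is independent of $\ve$ and $T'$.
\end{Thm}

The next three lemmas are stated in this setting. We start with the $L^q$ estimates.

\begin{Lem}\label{Lq}
The time $T$ can be chosen so that, on $[0,T']$,
\[
\|E\|_{L^\infty_t(L^2\cap L^\infty)}+\|h_\pm\|_Z\lesssim1,\qquad\|E\|_{L^1_tC^{\alpha_p}}\le1.
\]
Moreover, let $q\ge2$, $k\ge k_0$, $I=[t_0,t_1]\subset[0,T']$ and $G_\pm=g_\pm^2=|\vv^kh_\pm|^q$. Then
\begin{equation}\label{MI}
\M_I:=\sum_\pm\Big(\sup_I\|G_\pm\|_{L^1_{x,v}}+\|d_S(g_\pm)\|_1+\|A_SG_\pm\|_1+\|G_\pm\|_X\Big)\le C_{q,k}\big(1+\|h(t_0)\|_{q,k}^q\big).
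\end{equation}
As $|I|\to0$ we also have, uniformly,
\begin{equation}\label{cont}
\|h_\pm(t_1)\|_{q,k}^q\le\|h_\pm(t_0)\|_{q,k}^q+o(1)\big(1+\|h(t_0)\|^q_{q,k}\big).
\end{equation}
\end{Lem}
\begin{proof}
{\bf Step 1.} Let $m=\vv^k$, $u=mh_\pm$ and $G=|u|^q$. The inequality
\[
|u'|^q-|u|^q-q|u|^{q-2}u(u'-u)\gtrsim(|u|+|u'|)^{q-2}(u'-u)^2
\]
gives $q|u|^{q-2}uL_Su\le L_SG-c\,d_S(g)-c|u|^{q-2}d_S(u)$. Also,
\[
\PP u=m\PP h_\pm+O\big((1+|E|)|u|+\ve|\na_vu|\big).
\]
In the equation for $G$, the term $\ve|\na_vu|$ is absorbed by the viscous dissipation. The middle term of \eqref{t3} is absorbed by $|u|^{q-2}d_S(u)$. Hence \eqref{sub} holds with
\[
R=C(1+|E|+A_S)G+Cm|u|^{q-1}\big(\RR(S,h_\pm)+|Q(\bar h,\mu)|+|E||\na_v\mu|\big).
\]

By \eqref{point}, $m|Q(\bar h,\mu)|\lesssim\vv^{-4}A_{\bar h}+m\RR(\bar h,\mu)$. Young's inequality gives $\|\vv^{-4}A_{\bar h}\|_{L^q_v}\lesssim\|mh\|_{L^q_v}$. Now use $S\le2\mu+|\bar h|$ and \eqref{t2}. The only contribution to $\int R\,dv$ that is not immediately controlled comes from $\RR(\bar h,h_\pm)$. It is
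\[
\lesssim\|h\|_{L^1_v}\sum_\pm\int\Phi(\vv)G_\pm\,dv\lesssim\sum_\pm\int(1+A_S)G_\pm\,dv,
\]
by $|h_\pm|\le S+\mu$ and \eqref{A}. Altogether,
\begin{equation}\label{R}
\int R\,dv\lesssim|E|^q+\sum_\pm\int(1+|E|+A_S)G_\pm\,dv.
\end{equation}

{\bf Step 2.} Suppose that, on $I$,
\begin{equation}\label{boot}
\|E\|_{L^\infty_t(L^2\cap L^\infty)}+\|E\|_{L^{4p/3}_tC^{\alpha_p}}+\sum_\pm\|h_\pm\|_Z\le Y,
\end{equation}
and that $|I|$ is small enough for Lemma \ref{disp} to apply. Use \eqref{f1} for $(S-2\mu)^+\le\min\{S,|\bar h|\}$, and note that $A_\mu\lesssim1$. This gives
\begin{equation}\label{AG}
\|A_SG_\pm\|_1\lesssim\big(|I|+\delta+\delta^{-2/s}Y|I|^{1-3/p}\big)\M_I.
\end{equation}
Combine Lemma \ref{disp}, \eqref{R} and \eqref{AG}. Choose first $\delta$ small, and then $|I|\le T(q,k,Y)$. We obtain \eqref{MI} with a constant independent of $Y$.

We have
\begin{gather*}
\|E\|_{L^\infty}\lesssim\|\rho\|_{L^2\cap L^p},\qquad\|E\|_{C^{\alpha_p}}\lesssim\|E\|_{L^\infty}+\|\rho\|_{L^{4p/3}_x},\\
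\|\rho\|_{L^{4p/3}_{t,x}}\lesssim\sum_\pm\|h_\pm\|_Z,\qquad\|\pa_tE\|_{L^2}\le\|j\|_{L^2}.
\end{gather*}
So \eqref{MI} with $t_0=0$, $k=k_0$ and $q\in\{2,p\}$ bounds the left side of \eqref{boot} by a constant $C(M_{k_0})$ independent of $Y$. Take $Y=2C(M_{k_0})$. By continuity, \eqref{boot} holds on $[0,T']$ if $T$ is small. For other $q$ and $k$, divide $I$ into finitely many short intervals. Finally, \eqref{cont} follows from the first bound of Lemma \ref{disp}, together with \eqref{R} and \eqref{AG}.
\end{proof}

The lower bound rests on the following maximum principle. It is essential that $\delta_1$ does not depend on the level $\lambda$ in case (i).

\begin{Lem}\label{maxp}
For each $\Lambda\ge1$ there is $\delta_1>0$ with the following property. Let $F=F_\pm$, $\lambda>0$ and $I=[t_0,t_1]\subset[0,T']$. Let $\psi$ be smooth, with values in $[0,1]$ and support in $\mathcal C=I\times B(x_0,2)\times B_\Lambda$. Assume $\|\psi\|_{C^2_v}\le\Lambda$ and $F(t_0)\ge\lambda\psi(t_0)$. Then $F\ge\lambda/2$ on $\{\psi=1\}$ in each of the following cases.

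(i) $|I|\le\delta_1$, and $(\pa_t+v\cdot\na_x)\psi\le\int K_S(v,v')(F'/\lambda-1)^+dv'$ wherever $F<\lambda\psi$.

(ii) $|\{F<\lambda\psi\}|\le\delta_1$, $\lambda\ge1/\Lambda$ and $(\pa_t+v\cdot\na_x)\psi\le\Lambda$.
\end{Lem}
\begin{proof}
Let $u=\psi-F/\lambda$, so that $u\le1$ and $u^-\ge(F/\lambda-1)^+$. On $\{u>0\}$ we have $F\le\lambda$, $|L_S\psi|\lesssim A_S$ and $L_Su=L_S(u^+)-\int K_S\,(u^-)'dv'$. In both cases, therefore,
\[
\PP u\le L_S(u^+)+C_1(1+A_S)\qquad\text{on }\{u>0\}.
\]
In case (i), put $\bar u=u-C_1(t-t_0)$ and $W=A_S$. In case (ii), put $\bar u=u$ and $W=1+A_S$. For $a\ge0$, let $g=(\bar u-a)^+$ and $U(a)=\|W\1_{\{\bar u>a\}}\|_1$. Where $g>0$ we have $L_S(u^+)\le L_Sg$. Hence
\[
\PP(g^2)+d_S(g)\le Q(S,g^2)+CW\1_{\{g>0\}},\qquad g(t_0)=0.
\]
Lemma \ref{disp} gives
\begin{equation}\label{dg}
\sup_I\|g^2\|_{L^1_{x,v}}+\|d_S(g)\|_1+\|g^2\|_X\lesssim U(a).
\end{equation}

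Let $0<e<1$ and assume $0<U(a)\le1$. Apply \eqref{f2} to $(g-e)^+$ and $S\1_{B(x_0,2)}(x)$, with $\Omega=\{g>e\}$. The $Z$-norm is bounded by Lemma \ref{Lq}, and $d_S((g-e)^+)\le d_S(g)$. Choosing $\delta=U(a)^{\iota'}$ with $\iota'=\iota s/(s+2)$, we get
\begin{equation}\label{dg2}
\|A_S\1_{\{\bar u>a+2e\}}\|_1\lesssim e^{-5}U(a)^{1+\iota'}.
\end{equation}

In case (ii) we must also bound $|\{u>a+2e\}|$. At a point $(t,x,v)$ of this set, $\psi>a+e$ on $B(v,e/\Lambda)$. If $F\ge\lambda e/2$ on half of this ball, then $A_S(v)\gtrsim e^4$ by \eqref{A}, and such points are controlled by \eqref{dg2}. Otherwise $g\ge e/2$ on half of the ball, so $\|g^2(t,x)\|_{L^{2/3}_v}\gtrsim e^{13/2}$. By \eqref{dg}, the set of these $(t,x)$ has measure $\lesssim e^{-9}U(a)^{4/3}$.

In both cases, then, $U(a+2e)\lesssim e^{-9}U(a)^{1+\iota'}$. Since $W$ is bounded in $L^2(\mathcal C)$, we have $U(0)\lesssim|\{u>0\}|^{1/2}\lesssim\delta_1^{1/2}$. For small $\delta_1$, iteration along $a_n=(1-2^{-n})/4$ gives $U(1/4)=0$. By \eqref{dg}, $\bar u\le1/4$. Taking also $C_1\delta_1\le1/4$, we conclude that $u\le1/2$.
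\end{proof}

\begin{Lem}\label{lower}
For every $\tau>0$ there is $c_\tau>0$ such that $F_\pm\ge c_\tau$ on $[\tau,T']\times\R^3\times B_4$.
\end{Lem}
\begin{proof}
Let $F=F_\pm$. In this proof, ``positive'' means bounded below by a positive constant. That constant depends only on the parameters and on the lower bound assumed, and not on the position in $(t,x)$.

{\bf Step 1. Spreading in velocity.} Suppose $F\ge c$ on $[t_0,t_1]\times B(x_1,r)\times O$, where $r\le1$ and $O=B(v_1,R)$. We claim that, for every $e>0$, $F$ is positive on $[t_0+e,t_1]\times B(x_1,r/2)\times B(v_1,1.1R)$.

Let $|v-v_1|\le1.2R$. Since $1.2<\sqrt2$, there are $z\perp w$ with $0<|w|<|z|$ such that $v-z$ and $v+w$ lie in $O$. By compactness, $\int_OK_S(v,v')dv'\ge c'>0$ for all such $v$.

Take $\psi=\psi_1(t)\chi((x-x_1)/r)\psi_2(v)$, where $\psi_2=1$ on $B(v_1,1.1R)$ and $\psi_2=0$ outside $B(v_1,1.2R)$. Let $\psi_1$ increase from $0$ to $1$ on an arbitrary subinterval of length $\min\{e,\delta_1\}$. The integral in Lemma \ref{maxp}(i) is at least $c'(c/\lambda-1)$. So that lemma applies for small $\lambda$, which proves the claim.

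{\bf Step 2. Spreading in space.} Let $V\ge1$, let $\delta>0$ be small in terms of $V$, and put $r=V\delta\le1/9$. Suppose $F(t_0)\ge\lambda$ on $B(x_0,r)\times B_{8V}$. Lemma \ref{maxp}(i) applies on $[t_0,t_0+\delta]$ to
\[
\psi=\chi\Big(\frac{x-x_0-(t-t_0)v}r\Big)\chi\Big(\frac v{8V}\Big).
\]
For each $y\in B_2$, the set $\{\psi=1\}$ contains
\[
[t_0+0.9\delta,t_0+\delta]\times B(x_0+ry,r/10)\times B(Vy,V/10).
\]
After a fixed number of applications of Step 1, $F(t_0+\delta)$ is positive on $B(x_0,2r)\times B_{8V}$. Apply this to every ball of radius $r$ inside a larger ball of positivity. We see that the radius of the larger ball grows by $V\delta$ in time $\delta$. Since $\delta$ does not depend on $\lambda$, the step can be repeated.

{\bf Step 3. A starting point.} Fix $t\ge\tau$ and $x$, and let $I=[t-\tau,t-\tau/2]$. Let $\lambda$ be half the minimum of $\mu$ on $\{|v|\le2\}$ over all times. Take $\psi=\psi_1\chi((\cdot-x_0)/2)\chi(v/2)$, where $\psi_1$ vanishes at $t-\tau$ and equals $1$ on the second half of $I$. On $\{F<\lambda\psi\}$ we have $|h|\ge\lambda$. Since $h$ is bounded in $L^2$, there are $L=L(\tau)\ge1$ and $x_0\in B(x,L)$ for which Lemma \ref{maxp}(ii) applies.

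Put $V=2L/\tau$. By Step 1, $F(t-\tau/2)$ is positive on $B(x_0,r_0)\times B_{8V}$ for some $r_0=r_0(\tau)>0$. Apply Step 2 $n$ times with $\delta=\tau/(2n)$, where $n=n(\tau)$ is large. Then $F(t)$ is positive on $B(x_0,L)\times B_{8V}$, which contains $\{x\}\times B_4$.
\end{proof}

We now pass from integrability to smoothness.

\begin{Lem}\label{boots}
Let $\ve\in[0,1]$ and $T\le1$. A nonnegative weak solution of \eqref{eq} on $(0,T)$ that satisfies \eqref{cond} is regular. It satisfies \eqref{smooth}, with constants that depend on the solution only through the bounds in \eqref{cond}.
\end{Lem}
\begin{proof}
Fix $\sigma_1\ge1$, and put $\nu=\beta_0/(4+4\sigma_1)$ and $a=1+2s-\nu\in(1,3)$. Let $(\xi,\eta)$ be dual to $(x,v)$. For large dyadic $N$ define
\[
P_N=\chi(D_x/N^a)\chi(D_v/N),\qquad\Delta_N=P_N-P_{N/2},\qquad h_N=\Delta_Nh_\pm.
\]
Here $\|\cdot\|$ is the norm of $L^2((\tau,T)\times\R^6)$. We write $y_1\lessapprox y_2$ if $y_1\le C_{\tau,e}N^ey_2$ for all $\tau,e>0$. Energy identities are always multiplied by a cutoff in time that vanishes near $t=0$. We show that, for $0\le\sigma\le\sigma_1$,
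\begin{equation}\label{ind}
\|h_N\|\lessapprox N^{-\sigma}\quad\Longrightarrow\quad\|h_N\|\lessapprox N^{-\sigma-\nu(1-s)^2/2},
\end{equation}
for both species together. The hypothesis holds for $\sigma=0$, and it implies $\|(1-P_N)h\|\lessapprox N^{-\sigma}$.

Frequency projections of $h$ are bounded in every $L^q_k$. By interpolation, a bound on such a projection in $L^2$ persists in $L^q_k$ with a loss $N^e$, for any $k$ and for $q>2$ close to $2$. In each product below we measure the high-frequency factor in this way. The other factor is measured in $L^q$ with $q$ large, or in $L^\infty$ if it is $\mu$. Terms containing $(1-P_{N'})\mu$, with $N'\ge N^{1/2}$, are $O(N^{-\infty})$ and are omitted.

{\bf Step 1. The source terms.} We have $\PP h_N=f_1+f_2+f_3$, where
\begin{gather*}
f_1=\Delta_N\big(Q(S,h_\pm)+Q(\bar h,\mu)\big),\qquad f_2=[v\cdot\na_x,\Delta_N]h_\pm,\\
f_3=\pm[E\cdot\na_v,\Delta_N]h_\pm\mp\Delta_N(E\cdot\na_v\mu).
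\end{gather*}
By \eqref{bob}, $\Delta_NQ(P_{N/8}\,\cdot,P_{N/8}\,\cdot)=0$. So one entry of $Q$ has high frequency, and Lemma \ref{upper} gives $\|f_1\|\lessapprox N^{2s-\sigma}$.

The commutator in $f_2$ is a Fourier multiplier of size $N^{a-1}$ supported in $|\eta|\ge N/4$. Hence $\|f_2\|\lessapprox N^{2s-\nu-\sigma}$.

In $f_3$, the part containing $(1-P_{N/8})h$ is $\lessapprox N^{1-a-\sigma}$. This follows from the kernel of $\Delta_N\na_v$ and the bound on $\na_xE$ in $L^q$. In the other parts, $E$ can be replaced by $(1-P_{N/8})E$, which is $\lessapprox N^{-a-\sigma}$ by the Poisson equation. Thus $\|f_3\|\lessapprox N^{-\sigma}$.

The basic energy estimate now gives
\begin{equation}\label{crude}
\sup_{\tau<t<T}\|h_N(t)\|^2_{L^2_{x,v}}+\ve\|\na_vh_N\|^2\lessapprox N^{2s-2\sigma}.
\end{equation}

{\bf Step 2. Velocity averages.} Let $\Theta$ be the multiplier with symbol $N^{-a}\sum_i\xi_i\arctan(\eta_i/\lambda)$, where $1\le\lambda\le N/4$. It is self-adjoint, and bounded on the frequency support of $h_N$. We have
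\begin{multline*}
\pa_t(\Theta h_N,h_N)+([\Theta,v\cdot\na_x]h_N,h_N)\\
=\mp([\Theta,E\cdot\na_v]h_N,h_N)-2\ve(\Theta\na_vh_N,\na_vh_N)+2(f_1+f_2+f_3,\Theta h_N).
\end{multline*}
The symbol of $[\Theta,v\cdot\na_x]$ is $N^{-a}\lambda^{-1}\sum_i\xi_i^2/(1+\eta_i^2/\lambda^2)\ge0$. On the frequency support of $\Pi_\lambda h_N$ we have $|\xi|\approx N^a$, so the symbol is $\gtrsim N^a/\lambda$ there. Since $\Theta$ is a first-order differential operator in $x$, the field term is $\lesssim N^{1-a}\int|\na_xE|\|h_N\|^2_{L^2_v}dx$. Integrating in time and using \eqref{crude}, we find
\begin{equation}\label{avg}
\|\Pi_\lambda h_N\|\lessapprox\big(\lambda/N^{1-\nu}\big)^{1/2}N^{-\sigma}.
\end{equation}

{\bf Step 3. The collision commutator.} Choose a dyadic $N'\approx N^{1-2\nu}$. Write $S=P_{N'}S+S^\sharp$, where $S^\sharp=(1-P_{N'})\bar h$ up to an omitted term.

In \eqref{bob}, the commutator of $\Delta_N$ with multiplication by $P_{N'}S(\cdot-z)$ annihilates $P_{N/8}h$. On $(1-P_{N/8})h$ it gains a factor $N'/N$, by its kernel and Bernstein's inequality. Therefore
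\[
|(\Delta_NQ(P_{N'}S,h_\pm)-Q(P_{N'}S,h_N),h_N)|\lessapprox N^{2s-2\sigma-2\nu}.
\]
The remaining terms of $f_1-Q(S,h_N)$ are $\Delta_NQ(S^\sharp,h_\pm+\mu)$ and $-Q(S^\sharp,h_N)$. Take $\lambda=N^{1/2}$. Summing \eqref{avg} over the frequencies above $N'$ gives $\|\Pi_\lambda S^\sharp\|\lessapprox N^{-1/8}(N')^{-\sigma}$. By both bounds of Lemma \ref{upper}, the products of these terms with $h_N$ are
\[
\lessapprox N^{2s}N^{-\beta_0/2}(N')^{-\sigma}N^{-\sigma}\lesssim N^{2s-2\sigma-2\nu}.
\]

{\bf Step 4. Conclusion.} By \eqref{split} and $\int Q(S,h_N^2)\,dv=0$,
\[
2(Q(S,h_N),h_N)=-\|d_S(h_N)\|_1+((\mathfrak c*S)h_N,h_N),
\]
and the last term is $\lessapprox N^{-2\sigma}$. Let $Y$ be the $L^2_{t,x}H^s_v$ norm of $h_N$ times the time cutoff. The weight in Lemma \ref{coer} is harmless, since the region $|v|\ge N^e$ contributes $O(N^{-\infty})$ to $Y$. Using the frequency support of $f_2$, the energy identity gives
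\[
Y^2\lessapprox N^{2s-2\sigma-2\nu}+N^{2s-\nu-\sigma}N^{-s}Y.
\]
Hence $Y\lessapprox N^{s-\sigma-\nu}$. With $\lambda=N^{1-\nu(2-s)}$, \eqref{avg} yields
\[
\|h_N\|\lesssim\|\Pi_\lambda h_N\|+\lambda^{-s}Y\lessapprox N^{-\sigma}\big(N^{-\nu(1-s)/2}+N^{-\nu(1-s)^2}\big).
\]
This proves \eqref{ind}.

After finitely many steps we reach $\sigma=\sigma_1$. As $\sigma_1$ is arbitrary and $a<3$, $h$ is bounded in $L^2(\tau,T;H^\infty_\infty)$. By \eqref{point}, \eqref{t1} and Leibniz's rule, the right side of \eqref{eq} is continuous on $H^\infty_\infty$. So $\pa_th\in L^1(\tau,T;H^\infty_\infty)$, which gives \eqref{smooth} for $n=0$. Differentiating \eqref{eq} in time gives the other cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
The lower bound is Lemma \ref{lower}. By Lemma \ref{boots}, it remains to bound every $\|h\|_{q,k}$ away from $t=0$. Suppose that, for some $q\ge2$ and all $k$, these norms are bounded on $[\tau,T']$. By \eqref{MI} this holds for $q=2$.

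Let $G=|\vv^kh_\pm|^q$. By \eqref{MI}, Lemma \ref{coer} and Sobolev's inequality, $\vv^{-8}G$ is bounded in
\[
L^{4/3}_{t,x}L^{2/3}_v\cap L^1_{t,x}L^{3/(3-2s)}_v\subset L^a_{t,x,v},\qquad a=\frac{9+8s}{9+6s}>1.
\]
So for each $k$ there is $t_0\in[\tau,2\tau]$ at which $\|h(t_0)\|_{aq,k}$ is bounded. By \eqref{MI} this norm stays bounded on $[2\tau,T']$. Since $\tau$ is arbitrary, iteration finishes the proof.
\end{proof}

For the global result we need velocity tails that are uniform in time.

\begin{Lem}\label{barrier}
In the setting of Lemma \ref{macro}, let $\HH(t_1)\le1$ be so small that $|\phi|\le1/4$. Then for all large $k$,
\[
\sup_{[t_1,t_2)}\|\vv^kF_\pm\|_{L^\infty}\le C_k\big(1+\|\vv^kS(t_1)\|_{L^\infty}\big).
\]
\end{Lem}
\begin{proof}
Let $\omega_\pm=(1+|v|^2\pm2\phi)^{-k/2}$ and $y(t)=\max_\pm\sup_{x,v}F_\pm/\omega_\pm$. A radius $R_k\ge3$ will be chosen below. If $y(t)$ exceeds a constant depending on $k$ and $R_k$, the supremum is attained at a point with $|v|\ge R_k$. We estimate $Q(S,F)$ at this point, dropping the sign. Write $S=S_1+S_2$, where $S_1$ is the restriction of $S$ to $|v_*|\le e_k|v|$.

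For a unit vector $z$, let
\[
\Lambda_k=\int_{w\perp z,\,|w|\le1}\big(1-(1+|w|^2)^{-k/2}\big)\kappa(z,w)\,dw.
\]
Since $\kappa(z,\cdot)$ is not integrable, $\Lambda_k\to\infty$. By homogeneity, evenness and dominated convergence,
\[
\frac1{|v|^\gamma\omega(v)}\int\big(\omega(v+w)-\omega(v)\big)\kappa(v-v_*,w)\,dw\to-\Lambda_k\quad\text{as }|v|\to\infty,\ \frac{|v_*|}{|v|}\to0.
\]
Choose $e_k$ small and then $R_k$ large. Then $\int S_1\ge1$, and
\[
L_{S_1}F\le yL_{S_1}\omega\le-\tfrac12\Lambda_k\,y\omega|v|^\gamma.
\]

By \eqref{A}, $L_{S_2}F\le C_ky\omega A_{S_2}+\RR(S,F)$. Since $S\lesssim\jb{v_*}^{-12}$, we have $A_{S_2}\le C_k|v|^{\gamma-4}$. For $|v_*|\ge1.1|v|$ and $k\ge7$,
\[
\frac{S_*}{y\omega(v)}\le2\Big(\frac{3/2+|v|^2}{1/2+|v_*|^2}\Big)^{k/2}\le C\Big(\frac{|v|}{|v_*|}\Big)^7,
\]
with $C$ independent of $k$. Thus \eqref{t1} gives $\RR(S,F)+|\mathfrak c*S|F\le C_0y\omega|v|^\gamma$, with $C_0$ independent of $k$. For large $k$ and $R_k$ we conclude that $Q(S,F)\le-y\omega|v|^{-3}$.

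The energy $|v|^2\pm2\phi$ changes along characteristics at the rate $\pm2\pa_t\phi$. Hence $|\PP\omega|\le k|\pa_t\phi||v|^{-2}\omega$. At almost every time at which $y$ is large,
\[
y'\le y\big(k|\pa_t\phi||v|^{-2}-|v|^{-3}\big)\le k^3\|\pa_t\phi\|^3_{L^\infty}\,y.
\]
Lemma \ref{macro} and Gronwall's lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (3) is Lemma \ref{boots}, applied on time intervals of length at most $1$.

For (1) and (2), note that \eqref{adm} is an open condition. After lowering $p$ slightly and interpolating, we may assume that every $\|h_0\|_{p,k}$ is bounded in terms of $(M_k)$. Define $F_0^\ve$ by mollifying $F_0$ in $x$ at scale $\ve$ and applying the Fokker-Planck semigroup $e^{\ve\na_v\cdot(\na_v+v)}$. These operations preserve $\mu$ and positivity, and they do not increase $\HH_0$. The new data lie in $H^\infty_\infty\times H^\infty_x$. Moreover $E^\ve_0\to E_0$ in $L^2$, and $h^\ve_0\to h_0$ in each $L^q_k$, $q<\infty$, that contains $h_0$.

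\smallskip\noindent{\bf Step 1. The case $p>9/(3+\gamma)$.} Here \eqref{ell} holds for $\ve>0$. By Lemma \ref{local} and Theorem \ref{apriori}, the solution of \eqref{eq} with parameter $\ve$ and datum $F_0^\ve$ is regular on an interval $[0,T]$ independent of $\ve$. It satisfies \eqref{smooth} uniformly. A subsequence converges in $C^\infty_{\rm loc}((0,T]\times\R^6)$, with uniform decay in $v$, to a regular solution of \eqref{vpb}. Lemma \ref{entropy} and Fatou's lemma give $\HH(t)\le\HH_0$.

We check the initial condition. Let $\varphi\in C_c^\infty(B_R\times\R^3)$. By Lemma \ref{test}(i), Cauchy-Schwarz and \eqref{MI} with $q=2$, the approximate solutions satisfy
\[
|(h(t)-h(0),\varphi)|\lesssim t+\int_0^t\int_{B_R}\int A_S|h|\,dvdxdt'\lesssim t^{1/2}.
\]
Thus $h(t)\rightharpoonup h_0$ for the limit. By \eqref{cont} and uniform convexity, the convergence is strong in each $L^q_k$, with $q\ge2$ and $k\ge k_0$, that contains $h_0$. Also $\|E(t)-E_0\|_{L^2}\lesssim t$. This proves (1) in the present case.

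\smallskip\noindent{\bf Step 2. Continuation.} Consider a regular solution of \eqref{vpb} on $[t_0,t_1)$ that is bounded in $H^\infty_\infty\times H^\infty_x$ and satisfies $F_\pm\ge c$ for $|v|\le4$. We claim that it extends regularly past $t_1$.

By the equation it has a limit at $t_1$. Restart from this limit by Step 1, with a large exponent. By \eqref{MI}, the new piece is bounded in every $L^q_k$. Apply Lemma \ref{maxp}(i) to its approximations, with $\psi=\chi(x-x_0-(t-t_1)v)\chi(v/2)$. This shows that $F_\pm\ge c/4$ for $|v|\le1$ and $t-t_1$ small. The two pieces form a weak solution satisfying \eqref{cond} near $t_1$, and Lemma \ref{boots} proves the claim.

\smallskip\noindent{\bf Step 3. All admissible $p$.} The datum $h^\ve_0$ lies in every $L^q_k$. So Step 1, with a large exponent, gives a solution of the original system \eqref{vpb} with datum $F_0^\ve$. Take a maximal regular extension of it.

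Apply Theorem \ref{apriori} and Lemma \ref{Lq} to this solution, now with zero viscosity and $\ell=\ell_p$. Start from a time $t_0>0$ and let $t_0\to0$. Together with Step 2, this shows that the solution exists on an interval $(0,T]$ independent of the mollification. It satisfies \eqref{smooth}, \eqref{MI} and \eqref{cont} uniformly, as well as $\HH(t)\le\HH_0$. Passing to the limit exactly as in Step 1 proves (1), with $\HH(t)\le\HH_0$.

\smallskip\noindent{\bf Step 4. Global bounds.} Take a maximal regular extension of this solution, defined on $(0,T^*)$, and let $t_1=T/2$. By Lemma \ref{entropy}, $\HH(t)\le\HH_0$ throughout. If $\HH_0$ is small, then \eqref{ent}, \eqref{smooth} and interpolation give $|h|\le\frac12\delta_0\vv^{-12}$ on $[t_1,T]$. Let $[t_1,t_2)$ be the largest interval on which $|h|\le\delta_0\vv^{-12}$.

On this interval, Lemma \ref{barrier} gives $F_\pm\le C_k\vv^{-k}$ for all $k$. By \eqref{ent},
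\begin{equation}\label{small}
\|h\|_{2,k}^2+\|E\|_{L^2_x}^2\le C_k\HH_0.
\end{equation}
Also $F_\pm\ge\mu/2$ for $|v|\le4$. Thus \eqref{cond} holds on $(t_1,t_2)$ with bounds independent of $t_2$ and $\HH_0$. By (3), so does \eqref{smooth}.

Interpolating with \eqref{small} gives $|h|\le C\HH_0^{1/4}\vv^{-12}$ on $[t_1,t_2)$. Choose $\epsilon_0$ so that $C\epsilon_0^{1/4}\le\delta_0/2$. By continuity $t_2=T^*$, and Step 2 forces $T^*=\infty$. Finally, \eqref{small} holds on $[\tau,\infty)$ for each $\tau>0$. Interpolating it with \eqref{smooth}, in $(x,v)$ and in $t$, gives the factor $\HH_0^\vt$. This proves (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. \textbf{152} (2000), 327--355.
\bibitem{AHL} R. Alexandre, F. H\'erau and W.-X. Li, \emph{Global hypoelliptic and symbolic estimates for the linearized Boltzmann operator without angular cutoff}, J. Math. Pures Appl. \textbf{126} (2019), 1--71.
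\bibitem{AMSY} R. Alonso, Y. Morimoto, W. Sun and T. Yang, \emph{De Giorgi argument for weighted $L^2\cap L^\infty$ solutions to the non-cutoff Boltzmann equation}, arXiv:2010.10065.
\bibitem{Cao} C. Cao, \emph{De Giorgi argument for non-cutoff Boltzmann equation with soft potentials}, arXiv:2210.09772.
\bibitem{CDL} C. Cao, D. Deng and X. Li, \emph{The Vlasov-Poisson-Boltzmann/Landau system with polynomial perturbation near Maxwellian}, arXiv:2111.05569.
\bibitem{DengH} D. Deng, \emph{Regularity of the Vlasov-Poisson-Boltzmann system without angular cutoff}, Comm. Math. Phys. \textbf{387} (2021), 1603--1654.
\bibitem{Deng} D. Deng, \emph{Global regularity of the Vlasov-Poisson-Boltzmann system near Maxwellian without angular cutoff for soft potential}, arXiv:2112.08059.
\bibitem{DD} D. Deng and R. Duan, \emph{Low regularity solutions for the Vlasov-Poisson-Landau/Boltzmann system}, arXiv:2110.15006.
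\bibitem{DS} D. Deng and S. Sakamoto, \emph{Uniqueness and zeroth-order analysis of weak solutions to the non-cutoff Boltzmann equation}, arXiv:2602.15601.
\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang, \emph{Global well-posedness of the Boltzmann equation with large amplitude initial data}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 375--424.
\bibitem{DL} R. Duan and S. Liu, \emph{The Vlasov-Poisson-Boltzmann system without angular cutoff}, Comm. Math. Phys. \textbf{324} (2013), 1--45.
\bibitem{Guo02} Y. Guo, \emph{The Vlasov-Poisson-Boltzmann system near Maxwellians}, Comm. Pure Appl. Math. \textbf{55} (2002), 1104--1135.
\bibitem{Guo12} Y. Guo, \emph{The Vlasov-Poisson-Landau system in a periodic box}, J. Amer. Math. Soc. \textbf{25} (2012), 759--812.
\bibitem{HJL} L.-B. He, J. Ji and W.-X. Li, \emph{On the Boltzmann equation with soft potentials: existence, uniqueness and smoothing effect of mild solutions}, arXiv:2410.13205.
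\bibitem{HJKL} L.-B. He, J.-C. Jiang, H.-W. Kuo and M.-H. Liang, \emph{The $L^p$ estimate for the gain term of the Boltzmann collision operator and its application}, arXiv:2404.05517.
\bibitem{HSTlow} C. Henderson, S. Snelson and A. Tarfulea, \emph{Self-generating lower bounds and continuation for the Boltzmann equation}, Calc. Var. Partial Differential Equations \textbf{59} (2020), 191.
\bibitem{HST} C. Henderson, S. Snelson and A. Tarfulea, \emph{Classical solutions of the Boltzmann equation with irregular initial data}, arXiv:2207.03497.
\bibitem{IMS} C. Imbert, C. Mouhot and L. Silvestre, \emph{Decay estimates for large velocities in the Boltzmann equation without cutoff}, J. \'Ec. polytech. Math. \textbf{7} (2020), 143--184.
\bibitem{IS} C. Imbert and L. Silvestre, \emph{Global regularity estimates for the Boltzmann equation without cut-off}, J. Amer. Math. Soc. \textbf{35} (2022), 625--703.
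\bibitem{JWX} Z. Jiang, Y. Wang and H. Xiong, \emph{Global well-posedness of Vlasov-Poisson-Boltzmann equations with neutral initial data and small relative entropy}, arXiv:2502.08516.
\bibitem{Mouhot} C. Mouhot, \emph{Explicit coercivity estimates for the linearized Boltzmann and Landau operators}, Comm. Partial Differential Equations \textbf{31} (2006), 1321--1348.
\bibitem{Serre1} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1209--1234.
\bibitem{Serre2} D. Serre, \emph{Compensated integrability. Applications to the Vlasov-Poisson equation and other models in mathematical physics}, J. Math. Pures Appl. \textbf{127} (2019), 67--88.
\bibitem{Sil} L. Silvestre, \emph{A new regularization mechanism for the Boltzmann equation without cut-off}, Comm. Math. Phys. \textbf{348} (2016), 69--100.
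\bibitem{SS} L. Silvestre and S. Snelson, \emph{Solutions to the non-cutoff Boltzmann equation uniformly near a Maxwellian}, Math. Eng. \textbf{5} (2023).
\bibitem{Wang} Y. Wang, \emph{Global solution and time decay of the Vlasov-Poisson-Landau system in $\R^3$}, SIAM J. Math. Anal. \textbf{44} (2012), 3281--3323.
\end{thebibliography}

\end{document}
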